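\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MR}{M\mathbb{R}}
\newcommand{\ER}{E\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\vb}{\overline{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Real Johnson--Wilson theories as ring spectra:\\ Existence and uniqueness}
\author{Claude}
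\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Real Johnson--Wilson spectra of Hu and Kriz are homotopy commutative and associative ring spectra at every height, which was known only up to phantom maps. We also show that their $C_2$-action is the only multiplicative one with the same effect on homotopy groups. In contrast, there are finitely generated Landweber exact algebras whose product cannot be realized commutatively on the associated Real or motivic spectrum.
\end{abstract}
\tableofcontents

\section{Introduction}
Complex conjugation turns complex bordism into a $C_2$-spectrum $\MR$, and many complex oriented theories inherit this symmetry. Hu and Kriz \cite{HK} used it to refine the $2$-local Johnson--Wilson spectrum $E(n)$ to a $C_2$-spectrum $\ER(n)$. The fixed points $ER(n)$ are analogues of $KO$ at height $n$. They are among the few theories of arbitrary height that are not complex orientable and still allow extensive computations, and they have been applied to the immersion problem for real projective spaces \cite{KW}.

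Such computations use products, but it has remained open whether $\ER(n)$ and $ER(n)$ are homotopy commutative ring spectra. A comment in \cite{HK} asserts that they are. Kitchloo, Lorman and Wilson \cite{KLW} could not verify this, and proved that the ring axioms hold \emph{up to phantom maps}, i.e.\ up to maps that vanish on all finite spectra. They left the computation of the relevant groups of phantom maps as an open problem and suggested that these might be nonzero for $n>1$ \cite[Remark 3.4]{KLW}. The difficulty is an equivariant one. Classically, such phantom maps vanish because $E(n)$ has no odd homotopy. For $\ER(n)$ the corresponding groups are $\pi^{C_2}_{k\rho+1}\ER(n)\cong \pi_{2k+2}E(n)/2$, where $\rho$ is the real regular representation, and these are not zero.

Our first theorem solves this problem. It applies to every form of $E(n)$ in the sense of Definition \ref{def:form}, in particular to those defined by the Araki or the Hazewinkel generators.

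\begin{thm}\label{thm:main}
For all $n\geq 1$, all $i,j\geq 0$ and all $k\in\Z$, the forgetful map
\[ [\MR^{\wedge i}\wedge \ER(n)^{\wedge j},\Sigma^{k\rho}\ER(n)]^{C_2}\longrightarrow [MU^{\wedge i}\wedge E(n)^{\wedge j},\Sigma^{2k}E(n)] \]
is bijective. Hence the unit and the multiplication of $E(n)$ lift uniquely to $\ER(n)$. They make it a homotopy commutative and associative ring spectrum, and $\MR\to\ER(n)$ is a ring map. In particular, $ER(n)$ is a homotopy commutative and associative ring spectrum.
\end{thm}

Commutative multiplications were known for special forms at heights $1$ and $2$, namely Real $K$-theory and $TMF_1(3)$ \cite{HM}, and at all heights after $K(n)$-localization \cite{KLW, HS}. Quinn and Zhu \cite{QZ} have recently given quotients of $\MR$ the structure of $\mathbb{E}_\sigma$-algebras. As they point out, this does not provide an equivariant unital product; they also announce joint work on associative products on $BP\R\langle n\rangle$. We do not address higher coherences here.

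The algebraic input for Theorem \ref{thm:main} is that $E(n)_*E(n)$ is a projective $E(n)_*$-module. Statements of this kind go back to Adams and Clarke \cite{AC} for $KU$. Baker \cite{Baker} proved freeness for the $I_n$-localization of $E(n)$, and Naumann, Spitzweck and \O stv\ae r \cite{NSO} used these results to exclude motivic phantom maps. For the classical form of $E(n)$, projectivity could also be extracted from Baker's theorem by flat descent. We give an independent proof that works for all forms.

Once $\ER(n)$ is a ring, it can be used to study other involutions. This leads to the following uniqueness theorem, in which the action is coherent but the multiplication need not be.

\begin{thm}\label{thm:unique}
Let $R$ be a commutative monoid in the homotopy category of spectra with $C_2$-action, where the generator acts on $\pi_{2k}R$ by $(-1)^k$. Assume that the underlying ring spectrum is a form of $E(n)$ at the prime $2$, or a Lubin--Tate spectrum over a perfect field of characteristic $2$. Then $R$ is strongly even and Real orientable. In the first case, $R$ is equivalent to $\ER(n)$ as a ring spectrum.
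\end{thm}

For the Goerss--Hopkins--Miller action on a Lubin--Tate spectrum, this is a theorem of Hahn and Shi \cite{HS}. Their proof compares structured multiplications by means of the Goerss--Hopkins--Miller theorem. Ours rests on the observation that an unexpected differential in the homotopy fixed point spectral sequence of $R\wedge\ER(n)$ would be a derivation of a ring that has none. We then pass to $R$ by Meier's technique \cite{Meier} of transferring differentials along an injective map.

\subsection*{Other Landweber exact theories}
Hill and Meier \cite{HM} associate a $C_2$-spectrum with every Landweber exact algebra. As the underlying spectrum is always a homotopy commutative ring, one might expect the ring structure in Theorem \ref{thm:main} to be an instance of a multiplicative exact functor theorem. There is no such theorem, and it already fails after adjoining one element to $E(n)_*$.

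\begin{thm}\label{thm:counter}
Let $n\geq 2$. The algebra
\[ A'=E(n)_*\left[\frac{2}{v_n-v_1^{2^n-1}}\right] \]
is Landweber exact. The associated $C_2$-spectrum has no homotopy commutative multiplication that lifts the multiplication of its underlying ring spectrum.
\end{thm}

The obstruction is a cup-one square. Power operations obstruct commutative products in a similar way in Strickland's work on $MU$-modules \cite{Strickland}, and an argument of Shi shows that $BP\R/\vb_i$ is not a ring (see \cite{QZ}). Theorem \ref{thm:counter} differs from these in that the homology theory itself has a commutative and associative product, so that the obstruction is entirely phantom.

The same question arises in motivic homotopy theory, where the exact functor theorem of \cite{NSO} in general provides only a ring structure up to phantom maps. This caveat can be removed for $E(n)$, but not in general.

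\begin{thm}\label{thm:motivic}
Let $S$ be a regular noetherian scheme of finite dimension.
\begin{enumerate}
\item At every prime, the motivic Landweber spectrum over $S$ of every form of $E(n)$ is a homotopy commutative and associative ring spectrum.
\item If $S$ has a real point, the product on the motivic homology theory defined by $A'$ is not induced by any homotopy commutative multiplication on its Landweber spectrum.
\end{enumerate}
\end{thm}

\subsection*{Structure of the article}
Section \ref{sec:coop} is algebraic and proves the projectivity of the cooperations. In Section \ref{sec:ring} we recall Real Landweber exactness and deduce Theorem \ref{thm:main}. Section \ref{sec:unique} is about homotopy fixed point spectral sequences and proves Theorem \ref{thm:unique}. Section \ref{sec:counter} contains the counterexample and the motivic results; it does not depend on Section \ref{sec:unique}.

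\subsection*{Conventions}
\begin{itemize}
\item A \emph{ring spectrum} is a commutative monoid in the relevant homotopy category.
\item $C_2$-spectra are genuine, and a spectrum with $C_2$-action is viewed as a cofree $C_2$-spectrum. We write $\bigstar$ for an $RO(C_2)$-grading, $\sigma$ for the sign representation and $a\colon S^0\to S^\sigma$ for the inclusion.
\item We set $L=MU_{2*}$ and $W=MU_{2*}MU$. Graded $L$-modules are indexed by half of the topological degree.
\item At a prime $p$, the $v_i\in BP_{2*}\subset L_{(p)}$ are the Araki generators. We set $v_0=p$ and $I_h=(v_0,\dots,v_{h-1})$, so that $I_0=0$.
\item A formal group law over a field of characteristic zero has height $0$.
\end{itemize}

\section{The cooperations of Johnson--Wilson theory}\label{sec:coop}
In this section we fix an arbitrary prime $p$ and $n\geq 1$, and show that $E(n)_*E(n)$ is projective. We first study its fibers over fields. We then compare their growth to prove a separatedness statement over the Lubin--Tate ring, from which projectivity follows by the theory of Raynaud and Gruson.

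\subsection{Definitions and fibers}
\begin{defi}\label{def:form}
A \emph{form of $E(n)_*$} is an algebra $A=P[v_n^{-1}]$, where $P$ is a graded $L_{(p)}$-algebra such that $\Z_{(p)}[v_1,\dots,v_n]\to P$ is an isomorphism. The associated Landweber exact ring spectrum is a \emph{form of $E(n)$}.
\end{defi}

We fix such a form. For an $L_{(p)}$-algebra $C$, not necessarily graded, we set
\[ \Lambda(C)=C\otimes_LW\otimes_LP \qquad\text{and}\qquad \Gamma(C)=C\otimes_LW\otimes_LA=\Lambda(C)[w_n^{-1}], \]
where $w_i$ is the image of $v_i\in P$. As $A$ is Landweber exact, $\Gamma(C)$ is flat over $C$ \cite[Section 2]{HoSt2}.

The $C$-algebra $\Lambda(C)$ classifies a ring map out of $P$ together with a strict isomorphism between the resulting formal group law and that of $C$. Since $P$ is graded, a ring map out of $P$ can be rescaled by any unit. Thus, up to isomorphism of $C$-algebras, $\Lambda(C)$ and $\Gamma(C)$ depend only on the formal group law of $C$ up to \emph{not necessarily strict} isomorphism. We will combine this with Lazard's theorem that formal group laws of the same height over an algebraically closed field are isomorphic.

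\begin{thm}\label{thm:proj}
If $I_{n+1}C=C$, then $\Gamma(C)$ is a projective and faithfully flat $C$-module.
\end{thm}

The kernel of $BP_{2*}\to P$ is generated by homogeneous elements $r_m=v_m-f_m(v_1,\dots,v_n)$ with $m>n$. Passing to $p$-typical formal group laws, we obtain
\[ \Lambda(C)\cong C[t_1,t_2,\dots]/(\eta_R(r_m): m>n). \]
We give $t_j$ the \emph{weight} $p^j-1$ and all coefficients the weight $0$.

\begin{lemma}\label{lem:relations}
Let $0\leq h\leq n$ and $j\geq 1$. Modulo $I_h$, the element $\eta_R(v_{h+j})$ is of the form
\begin{equation}\label{eq:relation}
v_ht_j^{p^h}-v_h^{p^j}t_j+g_j(t_1,\dots,t_{j-1})
\end{equation}
for a polynomial $g_j$ of weight at most $p^h(p^j-1)$. If $j>n-h$, then $\eta_R(r_{h+j})$ is of this form as well.
\end{lemma}
\begin{proof}
The right unit is determined by the formula
\[ {\sum_{i,l\geq 0}}^{F} t_i\,\eta_R(v_l)^{p^i}x^{p^{i+l}}={\sum_{i,l\geq 0}}^{F} v_i\,t_l^{p^i}x^{p^{i+l}} \]
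from \cite[Appendix A2.2]{Ravenel}. Modulo $I_h$, only terms with $l\geq h$ remain on the left and only terms with $i\geq h$ on the right, and $\eta_R(v_h)\equiv v_h$. Comparing the coefficients of $x^{p^{h+j}}$ gives \eqref{eq:relation} by induction on $j$. In particular, $\eta_R(f_m)$ involves only $t_1,\dots,t_{n-h}$, which gives \eqref{eq:relation} for $\eta_R(r_{h+j})$.

Both elements are homogeneous of degree $p^{h+j}-1$, and both lie in the invariant ideal $(v_0,v_1,\dots)$. Their coefficients modulo $I_h$ therefore have degree at least $p^h-1$. This gives the bound on the weight.
\end{proof}

Let $K$ be a field with an $L_{(p)}$-algebra structure of height $h\leq n$. We denote by $F_r\subset \Lambda(K)$ the span of the monomials of weight at most $r$.

\begin{lemma}\label{lem:growth}
The monomials $\prod t_j^{e_j}$ with $e_j<p^h$ for all $j>n-h$ form a basis of $\Lambda(K)$. Moreover, $\dim_KF_r\leq (r+1)^n$.
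\end{lemma}
\begin{proof}
Up to a unit, the relation \eqref{eq:relation} is monic of degree $p^h$ in $t_j$; for $h=0$ the unit is $p-p^{p^j}$. This gives the basis. Reduction by these relations does not increase the weight, so $F_r$ is spanned by the basis monomials of weight at most $r$. In such a monomial, each of $e_1,\dots,e_{n-h}$ takes at most $r+1$ values. At most $\log_p(r+1)$ further variables can occur, each with $p^h$ possible exponents. Thus $\dim_K F_r\leq (r+1)^{n-h}(r+1)^h$.
\end{proof}

The next lemma is an irreducibility statement of Igusa type. The computation of valuations in its proof follows Gross \cite{Gross}.

\begin{lemma}\label{lem:domain}
If $h<n$, then $\Lambda(K)$ is an integral domain.
\end{lemma}
\begin{proof}
For $h=0$ it is the polynomial ring $K[t_1,\dots,t_n]$. Let $h>0$ and $q=p^h$. We may assume that $K$ is algebraically closed and that its formal group law is the Honda law $H$ with $[p]_H(x)=x^q$. Then $\Lambda(K)$ is an algebra over
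\[ T=K\otimes P/(I_h,v_h-1)\cong K[w_{h+1},\dots,w_n]. \]
By Lemma \ref{lem:relations}, it is obtained from $T$ by successively adjoining $t_1,t_2,\dots$ subject to equations $t_j^q-t_j+g_j=v_{h+j}$, where the right hand side is taken in $T$. Hence $\Lambda(K)$ is the union of finite \'etale $T$-algebras $\Lambda_m$ of rank $q^m$, generated by $t_1,\dots,t_m$. These are regular, so it suffices to show that they are connected. Every component of $\Spec\Lambda_m$ surjects onto $\Spec T$. It is therefore enough to find a map from $T$ to a field $K'$ such that $\Lambda_m\otimes_TK'$ is a field.

Let $G$ be the $p$-typical law over $K[[z]]$ given by the map $P\to K[[z]]$ that sends $v_h$ to $z$, sends $v_{h+1}$ to $1$ and kills the other $v_i$ with $i\leq n$. Let $\Omega$ be an algebraic closure of $K((z))$, with valuation $\nu$ normalized by $\nu(z)=1$. Choose an isomorphism $\varphi\colon G\to H$ over $\Omega$. Choose also an isomorphism $\psi\in K[[x]]$ from the reduction of $G$ to the Honda law of height $h+1$. Then
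\[ \psi\circ[p]_G\circ\psi^{-1}(x)=g(x^q),\qquad\text{where}\quad g(y)\equiv y^p \bmod z\quad\text{and}\quad \nu(g'(0))=1. \]
Write $\varphi\circ\psi^{-1}(x)=\sum_{i\geq 1}c_ix^i$. Compatibility with the $p$-series says that $\sum c_ig(y)^i=\sum c_i^qy^i$. The linear terms give $\nu(c_1)=1/(q-1)$. In general we get
\[ c_i^q=c_{i/p}+z\sum_{j\leq i}\alpha_{ij}c_j \]
with $\alpha_{ij}\in K[[z]]$, where $c_{i/p}=0$ if $p\nmid i$. By induction, $\nu(c_i)>0$ for all $i$. The second summand has therefore valuation greater than $1$, and another induction gives
\[ \nu(c_{p^m})=\frac{1}{(q-1)q^m}. \]

Set $\lambda=\varphi'(0)$ and $K'=K((z))(\lambda)=K((z))(c_1)$. This field has value group $\frac{1}{q-1}\Z$. The series $\varphi(x/\lambda)$ is a strict isomorphism from $\lambda G(x/\lambda,y/\lambda)$ to $H$. It defines a $K$-algebra map $\Lambda(K)\to\Omega$ that sends $T$ to $K'$ and satisfies $\varphi(x/\lambda)=\sum^H t_jx^{p^j}$. Thus $c_{p^m}$ lies in the image of $\Lambda_m\otimes_TK'$. This image is therefore a field of degree at least $q^m$ over $K'$. As $\Lambda_m\otimes_TK'$ has dimension $q^m$, it is a field.
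\end{proof}

\subsection{Projectivity}
Let $D=\Z_p[[z_1,\dots,z_{n-1}]]$ with maximal ideal $\m$. We equip it with the $p$-typical law given by $v_i\mapsto z_i$ for $0<i<n$, by $v_n\mapsto 1$ and by $v_i\mapsto 0$ for $i>n$.

Let $\BB$ be the set of monomials in the $t_j$ all of whose exponents are less than $p^n$. As $w_n\equiv 1$ modulo $\m$, Lemma \ref{lem:growth} shows that $\BB$ is a basis of $\Gamma(D/\m)$. By flatness, it is a basis of $\Gamma(D')$ for every artinian quotient $D'$ of $D$.

\begin{prop}\label{prop:separated}
For every finitely generated $D$-module $N$, the module $N\otimes_D\Gamma(D)$ is $\m$-adically separated.
\end{prop}
\begin{proof}
We first treat $N=D/\p$ for a prime ideal $\p$, which we may assume to be different from $\m$. The fraction field $K$ of $D/\p$ has height less than $n$, and $\Gamma(D/\p)$ embeds into $\Gamma(K)$ by flatness.

Suppose that the ideal $J=\bigcap_k\m^k\Gamma(D/\p)$ contains an element $f\neq 0$. After multiplying by a power of $w_n$, we can represent $f$ by a polynomial in the $t_j$, say of weight at most $s$ with $s\geq 1$. It defines a nonzero element of $F_s\subset\Lambda(K)$.

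No nontrivial $K$-linear combination of elements of $\BB$ lies in $f\Lambda(K)$. Otherwise, clearing denominators would give a nontrivial $D/\p$-linear combination that lies in $J$. Its coefficients would vanish in every artinian quotient of $D/\p$, and hence be zero.

Let $b(r)$ be the number of elements of $\BB$ of weight at most $r$. By Lemma \ref{lem:domain}, multiplication by $f$ embeds $F_r$ into $F_{r+s}$. Together with the previous paragraph, this shows
\[ \dim_KF_{r+s}\geq \dim_KF_r+b(r). \]
Applying this inequality $r$ times and using Lemma \ref{lem:growth}, we obtain
\[ r\,b(r)\leq \dim_KF_{r+rs}\leq (r+rs+1)^n. \]
Now take $r=p^{n+m+1}$. All $p^{nm}$ elements of $\BB$ in the variables $t_1,\dots,t_m$ have weight at most $r$. Hence $r\,b(r)\geq r^{n+1}/p^{n(n+1)}$, which is a contradiction for large $m$. Thus $J=0$.

A general $N$ has a finite filtration with quotients of the form $D/\p$. So let $N'\subset N$ be such that the claim holds for $N'$ and $N/N'$, and let $\xi\in\bigcap_k\m^k(N\otimes\Gamma(D))$. Then $\xi$ lies in $N'\otimes\Gamma(D)$. By flatness, it lies in $(N'\cap\m^kN)\otimes\Gamma(D)$ for every $k$. The Artin--Rees lemma implies $\xi\in\bigcap_k\m^k(N'\otimes\Gamma(D))=0$.
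\end{proof}

We will use the following results of Raynaud and Gruson \cite[Part II]{RG}; see also the chapter on commutative algebra in \cite{Stacks}.
\begin{enumerate}
\item[(a)] Over a noetherian ring $D$, every product of copies of $D$ is a Mittag-Leffler module, and so is every module with a universally injective map to such a product.
\item[(b)] A flat and countably generated Mittag-Leffler module is projective.
\item[(c)] Projectivity descends along faithfully flat ring maps.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
The coordinates with respect to the bases $\BB$ of the modules $\Gamma(D/\m^k)$ define a $D$-linear map $\Gamma(D)\to\prod_{\BB}D$. Let $N$ be finitely generated. An element in the kernel of $N\otimes\Gamma(D)\to\prod_\BB N$ vanishes in $N/\m^kN\otimes\Gamma(D)$ for every $k$, and is thus zero by Proposition \ref{prop:separated}. Our map is therefore universally injective, and $\Gamma(D)$ is projective by (a) and (b).

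Now let $I_{n+1}C=C$, so that every point of $\Spec C$ has height at most $n$. Rescaling the law of $D$ by a variable $e$ of degree $1$ makes $D[e^{\pm1}]$ a graded Landweber exact algebra. Hence $C'=C\otimes_LW\otimes_LD[e^{\pm1}]$ is flat over $C$. It is faithfully flat by Lazard's theorem, because $\Spec D$ has points of all heights up to $n$. For the same reason, $\Gamma(C)$ is faithfully flat over $C$. The laws coming from $C$ and from $D$ are isomorphic over $C'$, so
\[ \Gamma(C)\otimes_CC'\cong\Gamma(D)\otimes_DC' \]
is projective over $C'$. We conclude by (c).
\end{proof}

\section{Ring structures on Real Johnson--Wilson theories}\label{sec:ring}
We now turn to $C_2$-spectra and take $p=2$. After recalling the Real exact functor theorem, we present the resulting spectra as colimits of well-behaved finite spectra. This reduces the computation of phantom maps to Theorem \ref{thm:proj}.

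\subsection{Real Landweber exact spectra}
A $C_2$-spectrum $R$ is \emph{strongly even} if the Mackey functors $\underline{\pi}_{k\rho-1}R$ vanish and the restriction $\pi^{C_2}_{k\rho}R\to\pi_{2k}R$ is bijective for all $k$. This holds for $\MR$ by \cite{HK}, so that $\pi^{C_2}_{*\rho}\MR=L$. We write $\vb_i$ for the lift of $v_i$.

\begin{thm}[{\cite[Lemmas 3.3 and 3.4, Theorem 3.6]{HM}}]\label{thm:HM}
Let $A$ be a graded Landweber exact $L$-algebra.
\begin{enumerate}
\item The functor $X\mapsto A\otimes_L\MR_\bigstar(X)$ is a homology theory on $C_2$-spectra.
\item If $R$ is a strongly even $\MR$-module up to homotopy with $\pi_{2*}R\cong A$, then the action map $A\otimes_L\MR_\bigstar(X)\to R_\bigstar(X)$ is an isomorphism.
\item Every strongly even ring spectrum is Real orientable.
\end{enumerate}
\end{thm}

We call a $C_2$-spectrum representing the homology theory in (1) a \emph{Real $A$-theory}. It exists by Brown representability, and its underlying spectrum represents $A\otimes_LMU_*(-)$. The latter is canonically a ring spectrum with a ring map from $MU$, and maps between smash products of such spectra are determined by their effect on homology theories \cite[Section 2.1]{HoSt}.

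\begin{example}
Hu and Kriz construct $\ER(n)$ as an $\MR$-module by coning off generators and inverting $\vb_n$. It is strongly even \cite{HK, HM}, and thus a Real $E(n)_*$-theory by part (2) of the theorem. For an arbitrary form $A$ of $E(n)_*$, we also write $\ER(n)$ for a Real $A$-theory.
\end{example}

\begin{defi}
A finite $C_2$-spectrum $Y$ is \emph{$\MR$-free} if the $\MR$-module $\MR\wedge Y$ is a finite sum of modules of the form $\Sigma^{k\rho}\MR$. A $C_2$-spectrum is \emph{admissible} if it is a sequential colimit of finite $\MR$-free spectra.
\end{defi}

If $Y$ is $\MR$-free, then $MU_{2*}Y$ is a finitely generated free $L$-module, and there are natural isomorphisms
\begin{equation}\label{eq:free}
\MR_\bigstar(Y)\cong\MR_\bigstar\otimes_LMU_{2*}Y \qquad\text{and}\qquad \MR^{-\bigstar}(Y)\cong\Hom_L(MU_{2*}Y,\MR_\bigstar).
\end{equation}
Admissible spectra are closed under smash products. Their $MU$-homology is flat over $L$ and thus satisfies the K\"unneth formula. The spectrum $\MR$ is admissible. Indeed, it is a colimit of Thom spectra over finite Grassmannians, which are built from Schubert cells $S^{k\rho}$, and the attaching maps become null after smashing with $\MR$ because $\pi^{C_2}_{*\rho-1}\MR=0$.

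The following lemma is a Real version of an argument from \cite[Section 2.1]{HoSt}.

\begin{lemma}\label{lem:admissible}
If $A$ is countable, every Real $A$-theory $R$ is admissible.
\end{lemma}
\begin{proof}
Let $Z$ be finite. A map $f\colon Z\to R$ is an element $\sum_j \alpha_j\otimes m_j$ of $A\otimes_L\MR^\bigstar(Z)$, with $m_j\colon Z\to\Sigma^{k_j\rho}\MR$. Each $m_j$ factors through a map $\iota_j\colon Y_j\to\Sigma^{k_j\rho}\MR$ from a finite $\MR$-free spectrum. Hence $f$ factors through the map $\sum_j\alpha_j\otimes\iota_j\colon\bigoplus_jY_j\to R$.

The homotopy Mackey functors of $R$ are countable, so $R$ is a sequential colimit of finite spectra $Z_i$. Each $Z_i\to R$ factors through a finite $\MR$-free spectrum $Y$, and $Y\to R$ factors through some $Z_{i'}$. For large $i'$, the composite $Z_i\to Y\to Z_{i'}$ is homotopic to the structure map. After passing to a subsequence, we can thus interleave the $Z_i$ with finite $\MR$-free spectra.
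\end{proof}

\subsection{Phantom maps}
\begin{prop}\label{prop:phantom}
Let $R$ be a Real $A$-theory, and let $X$ be an admissible spectrum such that $Q=A\otimes_LMU_{2*}X$ is a projective $A$-module. Then the forgetful map
\[ [X,\Sigma^{k\rho}R]^{C_2}\to[X,\Sigma^{2k}R] \]
is bijective, and its source contains no nonzero phantom map.
\end{prop}
\begin{proof}
Replacing $X$ by $\Sigma^{-k\rho}X$, we may assume that $k=0$. Write $X=\colim Y_i$ with $Y_i$ finite and $\MR$-free, and set $Q_i=A\otimes_LMU_{2*}Y_i$. By \eqref{eq:free}, we have
\[ [Y_i,R]^{C_2}\cong\Hom_A(Q_i,A) \qquad\text{and}\qquad [\Sigma Y_i,R]^{C_2}\cong\Hom_A(Q_i,N), \]
compatibly for all $i$. Here $N$ is the $A$-module $A\otimes_L\pi^{C_2}_{*\rho+1}\MR$, and homomorphisms are of degree $0$. The exact sequence
\[ 0\to\bigoplus_iQ_i\to\bigoplus_iQ_i\to Q\to 0 \]
splits because $Q$ is projective. Applying $\Hom_A(-,N)$ shows that $\lim^1_i[\Sigma Y_i,R]^{C_2}=0$. By the Milnor sequence, there are no phantom maps and $[X,R]^{C_2}\cong\lim_i\Hom_A(Q_i,A)$.

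Nonequivariantly, $[\Sigma Y_i,R]=0$ for degree reasons, and hence $[X,R]\cong\lim_i\Hom_A(Q_i,A)$ as well. The forgetful map corresponds to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be the given form of $E(n)_*$. The spectrum $X=\MR^{\wedge i}\wedge\ER(n)^{\wedge j}$ is admissible by Lemma \ref{lem:admissible}. The K\"unneth formula gives
\[ A\otimes_LMU_{2*}X\cong(A\otimes_LW)^{\otimes_Ai}\otimes_A\Gamma(A)^{\otimes_Aj}. \]
This is projective by Theorem \ref{thm:proj}, since $W$ is free over $L$. Proposition \ref{prop:phantom} gives the claimed bijection.

In particular, the unit, the multiplication and the orientation of $E(n)$ have unique equivariant lifts. Unitality, commutativity, associativity and the multiplicativity of the orientation are equalities between maps from spectra $X$ as above to $\ER(n)$. They hold because they hold nonequivariantly. For the same reason, the induced action $\MR\wedge\ER(n)\to\ER(n)$ on the spectrum of Hu and Kriz is the original one. Finally, the fixed point functor is lax symmetric monoidal, so $ER(n)$ is a ring spectrum.
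\end{proof}

\section{Uniqueness of the involution}\label{sec:unique}
Our aim in this section is Theorem \ref{thm:unique}. We first describe the pages that the homotopy fixed point spectral sequence of a Landweber exact ring is expected to have, and then give an algebraic condition that forces this behavior.

\subsection{The standard pattern}
Let $R$ be a ring spectrum with $C_2$-action. Assume that its homotopy is even, that $C=\pi_{2*}R$ is $2$-local and Landweber exact, and that the generator acts on $\pi_{2k}R$ by $(-1)^k$. The $RO(C_2)$-graded homotopy fixed point spectral sequence of $R$ is multiplicative, and its $E_2$-term is naturally isomorphic to
\[ C[a,u^{\pm1}]/(2a); \]
see \cite[Section 2.3 and Corollary 4.7]{HM} and \cite[Section 6.1]{Meier}. For $y\in\pi_{2i}R$, the class $ya^lu^m$ has filtration $l$ and degree $(l+4m)+(i-l-2m)\rho$. We call the part of a page represented by $C\cdot a^lu^m$ its \emph{$(l,m)$-piece}.

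\begin{defi}\label{def:standard}
Let $2^k\leq r<2^{k+1}$ with $k\geq 1$. For $l\geq 0$ and $m\in\Z$ set
\[ j=\min(k,\nu_2(m)+1) \qquad\text{and}\qquad c=\min(j,\lfloor\log_2(l+1)\rfloor), \]
where $\nu_2$ is the $2$-adic valuation. The page $E_r$ is \emph{standard} if its $(l,m)$-piece is $C/I_cC$ for $j=k$ and $I_jC/I_cC$ for $j<k$.

The differential on a standard page is \emph{standard} if it vanishes with the following exception: for $r=2^{k+1}-1$ and $\nu_2(m)=k-1$, it maps the $(l,m)$-piece to the $(l+r,m-2^{k-1})$-piece by
\[ v_k\colon C/I_cC\to C/I_kC. \]
\end{defi}

The page $E_2$ is standard. Since $v_k$ acts injectively on $C/I_kC$, the homology of a standard differential on $E_r$ is the standard page $E_{r+1}$.

For $\MR_{(2)}$, all differentials are standard. This is the computation of Hu and Kriz \cite{HK}; see also \cite[Appendix A]{GM}. Namely, the elements of $L$, the class $a$ and the classes $\vb_iu^{2^im}$ are permanent cycles, and
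\[ d_{2^{k+1}-1}(u^{2^{k-1}})=\vb_ka^{2^{k+1}-1}. \]
Spectral sequences with this pattern are called regular in \cite[Section 6.1]{Meier}. The transfer argument in the third step of the next proof is taken from there.

\subsection{Differentials as derivations}
\begin{prop}\label{prop:standard}
Let $R$ and $C$ be as above, and let $n\geq 1$. Assume that
\begin{enumerate}
\item $I_{n+1}C=C$,
\item $C/I_kC$ is $I_n$-adically separated for $1\leq k\leq n$, and
\item the ring $C/I_nC$ is generated by $v_n^{\pm1}$ and by squares.
\end{enumerate}
Then all differentials for $R$ are standard, and $R$ is strongly even.
\end{prop}
\begin{proof}
Choose a form $A$ of $E(n)_*$. By Theorem \ref{thm:main}, the spectrum $R'=R\wedge\ER(n)$ is a ring spectrum with $C_2$-action, and it receives ring maps from $R$ and from $\MR_{(2)}$. Its underlying homotopy ring is $\Gamma=\Gamma(C)$, which is flat over $C$ and hence Landweber exact. The generator acts on it by signs, because $\Gamma$ is torsionfree and rationally generated by $C$ and $A$. The ideals $I_k\Gamma$ and the classes $v_k\in\Gamma/I_k\Gamma$ do not depend on whether we form them using $C$ or $A$.

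\emph{Step 1: For $k\geq 1$, every $A$-linear derivation $\partial\colon\Gamma\to\Gamma/I_k\Gamma$ is zero.}
We may assume $k\leq n$, since otherwise the target vanishes. Let $\Gamma^\circ\subset\Gamma$ be the subring generated by $A$ and all squares. It is killed by $\partial$.

By (3), the image of $\Gamma^\circ$ in $\Gamma/I_n\Gamma$ contains $C/I_nC$. The relation \eqref{eq:relation} for $h=n$ expresses $t_j$ through the square $t_j^{2^n}$ and $t_1,\dots,t_{j-1}$. By induction, the image contains all $t_j$, and thus $\Gamma=\Gamma^\circ+I_n\Gamma$. As $I_n\Gamma$ is generated by elements of $A$, iteration gives $\Gamma=\Gamma^\circ+I_n^N\Gamma$ for every $N$. Hence $\partial$ takes values in $\bigcap_NI_n^N(\Gamma/I_k\Gamma)$. This intersection is zero by (2), because $\Gamma/I_k\Gamma$ is projective over $C/I_kC$ by Theorem \ref{thm:proj}.

\emph{Step 2: All differentials for $R'$ are standard.}
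Suppose that $E_r(R')$ is standard, with $2^k\leq r<2^{k+1}$. Its $(0,0)$-piece is $\Gamma$, and it is generated as a $\Gamma$-module by the image of $E_r(\MR_{(2)})$. By the Leibniz rule it suffices to show that $d_r$ vanishes on $\Gamma$.

The only possible target is the $(r,m)$-piece with $r+4m=-1$. If $r<2^{k+1}-1$, then $0<|m|<2^{k-1}$. In Definition \ref{def:standard} we get $c=j<k$, so this piece is zero. If $r=2^{k+1}-1$, the piece is $\Gamma/I_k\Gamma$, and $d_r$ is a derivation $\Gamma\to\Gamma/I_k\Gamma$. It vanishes on $A$ because $\ER(n)$ is strongly even, and it is thus zero by Step 1.

\emph{Step 3: All differentials for $R$ are standard.}
Suppose that $E_r(R)$ is standard. The maps $C/I_cC\to\Gamma/I_c\Gamma$ are injective by faithful flatness, so $E_r(R)\to E_r(R')$ is injective. This map commutes both with the actual and with the standard differentials. As these agree for $R'$, they agree for $R$.

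\emph{Step 4: $R$ is strongly even.}
Consider the page $E_{2^{n+1}}$, so that $k=n+1$. By (1), its $(l,m)$-piece vanishes whenever $l\geq 2^j-1$. In particular, there is a horizontal vanishing line and the spectral sequence converges strongly. The pieces contributing to $\pi^{C_2}_{*\rho-\varepsilon}R$ for $\varepsilon\in\{0,1\}$ are those with $l+4m=-\varepsilon$. If $m\neq0$, then $|m|\geq 2^{j-1}$ and hence $l\geq 2^{j+1}-1$, so the piece vanishes. Only the $(0,0)$-piece $C$ remains, and it consists of permanent cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Conditions (1) and (2) of Proposition \ref{prop:standard} are clear in both cases, where $n$ is the height. For a form of $E(n)$ we have $C/I_nC=\F_2[v_n^{\pm1}]$. For a Lubin--Tate spectrum we have $C/I_nC=\kappa[e^{\pm1}]$ with $\kappa$ perfect, and $v_n=\lambda e^{2^n-1}$ for some $\lambda\in\kappa^\times$. Then $e/v_n$ is a square. Thus (3) holds in both cases, and $R$ is strongly even. It is Real orientable by Theorem \ref{thm:HM}.

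Now let the underlying ring spectrum be a form of $E(n)$ with coefficients $A$. We can change a Real orientation by any homogeneous power series $x+\cdots$ with coefficients in $\pi^{C_2}_{*\rho}R=A$. Hence the given complex orientation lifts to a Real one, and $R$ is a Real $A$-theory by Theorem \ref{thm:HM}. The proof of Theorem \ref{thm:main} applies equally to maps from smash powers of one Real $A$-theory to another. The identity of $E(n)$ therefore lifts to mutually inverse ring maps between $R$ and $\ER(n)$.
\end{proof}

\section{Landweber exact theories without commutative product}\label{sec:counter}
This section proves Theorems \ref{thm:counter} and \ref{thm:motivic}. A commuting homotopy defines a cup-one square. We record the few identities that it satisfies without any further coherence, and show that they cannot hold for the algebra $A'$.

\subsection{Cup-one squares}
For $E_\infty$-rings, the following identities are special cases of the usual laws for cup-one squares (see \cite{BM}). We need them for a pairing that is only commutative up to homotopy.

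\begin{lemma}\label{lem:cup}
Let $k$ be an $E_\infty$-ring and $M$ a $k$-module with $2\cdot\pi_1M=0$. Let $\mu\colon M\otimes_kM\to M$ be a $k$-linear map that is $k$-linearly homotopic to $\mu\tau$, where $\tau$ is the twist. Then there is a function $\delta\colon\pi_0M\to\pi_1M$ such that
\[ \delta(b^2y+2z)=b^4\delta(y)+\eta\,\mu(z\otimes z) \]
for all $b\in\pi_0k$ and $y,z\in\pi_0M$.
\end{lemma}
\begin{proof}
For a $k$-module $N$, let $\mathcal{D}(N)=(N\otimes_kN)_{h\Z}$, where $\Z$ acts through $\Sigma_2$. A homotopy between $\mu$ and $\mu\tau$ extends $\mu$ to a map $\widetilde\mu\colon \mathcal{D}(M)\to M$. We have $\mathcal{D}(k)=k\wedge S^1_+\simeq k\oplus\Sigma k$, where the second summand is the fiber of the collapse map to $k$. Let $\iota\in\pi_1\mathcal{D}(k)$ be its generator. For $y\colon k\to M$ we define $\delta(y)=\widetilde\mu_*\mathcal{D}(y)_*\iota$, and we abbreviate $\mu(y\otimes y)$ to $y^2$.

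For $b\in\pi_0k$, the natural cofiber sequence $N\otimes_k N\to\mathcal{D}(N)\to\Sigma N\otimes_k N$ shows that $\mathcal{D}(b)_*\iota=b^2\iota+\theta(b)$ for some $\theta(b)\in\pi_1k$. Hence
\[ \delta(by)=b^2\delta(y)+\theta(b)y^2. \]
Applying this twice gives $\delta(b^2y)=b^4\delta(y)+2b^2\theta(b)y^2=b^4\delta(y)$.

The class $\theta(2)$ comes from the sphere spectrum. Under the Barratt--Priddy--Quillen theorem, it is the class of the permutation that interchanges the factors of $\{1,2\}^2$. This permutation is odd, so $\theta(2)=\eta$. Thus $\delta(2z)=\eta z^2$.

Finally, $y+y'$ factors through the diagonal $k\to k\oplus k$, and
\[ \mathcal{D}(k\oplus k)\simeq \mathcal{D}(k)\oplus \mathcal{D}(k)\oplus\big((\Sigma_2)_+\wedge (k\otimes_k k)\big)_{h\Z}. \]
On the last summand, the map to $\mathcal{D}(M)$ induced by $(y,y')$ is the composite of $((\Sigma_2)_+\wedge(y\otimes y'))_{h\Z}$ with a map that does not depend on $y$ and $y'$. Therefore $\delta(y+y')-\delta(y)-\delta(y')$ is additive in $y'$, and it vanishes for $y'=2z$.
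\end{proof}

\subsection{The counterexample}
Let $n\geq 2$, let $A$ be a form of $E(n)_*$ at the prime $2$, and set $s=v_1^{2^n-1}/v_n$. As $1-s,\,2$ is a regular sequence in $A$, the algebra from Theorem \ref{thm:counter} has the presentation
\[ A'=A[x]/\big((1-s)x-2\big), \]
with $x$ of degree $0$. It is torsionfree, $v_1$ acts injectively on $A'/2=(A/2)[x]/((1-s)x)$, and $A'/(2,v_1)=A/(2,v_1)$. Hence $A'$ is Landweber exact. By Lemma \ref{lem:admissible}, Theorem \ref{thm:counter} is a special case of the following statement.

\begin{prop}\label{prop:obstruction}
Let $X$ be an admissible $C_2$-spectrum and $\mu\colon X\wedge X\to X$ a map. Assume that $MU_{2*}X$, with the product induced by $\mu$, is isomorphic to $W\otimes_LA'$ as a graded $L$-algebra. Then $\mu$ is not homotopy commutative.
\end{prop}
\begin{proof}
Let $B=\MR_{(2)}[\vb_n^{-1}]$, which is an $E_\infty$-algebra in $C_2$-spectra (see \cite[Section 4]{KLW}). As $X$ is admissible, $B\wedge X$ is strongly even, with
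\[ \Theta:=\pi^{C_2}_{*\rho}(B\wedge X)\cong L_{(2)}[v_n^{-1}]\otimes_LW\otimes_LA'. \]
We write $v_i$, $s$ and $x$ for the elements of $\Theta$ coming from $A'$, and $v_i'$ and $s'$ for those coming from $B$.

Set $k=B^{C_2}$ and $M=(B\wedge X)^{C_2}$. Then $\pi_0M=\Theta_0$. The cofiber sequence $(C_2)_+\to S^0\to S^\sigma$ shows that $a\colon\Theta_1\to\pi_1M$ is surjective and that its kernel is the image of the transfer, which is $2\Theta_1$. We identify $\pi_1M$ with $\Theta_1/2$ in this way. The same argument gives $\pi_1^{C_2}\MR\cong\Z/2$, generated by $a\vb_1$. This generator is the image of $\eta$, because $\eta$ is nonzero in $\pi_1KO$ and Real $K$-theory receives a ring map from $\MR$. Since $v_1'\equiv v_1$ modulo $2$, the map $\eta\colon\pi_0M\to\pi_1M$ is thus multiplication by $v_1$.

Suppose that $\mu$ is homotopy commutative. Fixed points form a lax symmetric monoidal functor from $B$-modules to $k$-modules. Hence Lemma \ref{lem:cup} applies to $M$ and gives a function $\delta\colon\Theta_0\to\Theta_1/2$.

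Let $N\geq 1$ and $q_N=1+s+\dots+s^{2N-1}$. Iterating $x=2+sx$ gives
\[ x=2q_N+s^{2N}x. \]
We have $s\equiv s'v_n'/v_n$ modulo $2$, and therefore $s^{2N}\equiv(s'v_n'/v_n)^{2N}$ modulo $4$. Thus we can write $x=(s')^{2N}y+2z$ with $y,z\in\Theta_0$ and $z\equiv q_N$ modulo $2$. As $s'$ lies in $\pi_0k$, Lemma \ref{lem:cup} gives
\begin{equation}\label{eq:delta}
\delta(x)=(s')^{4N}\delta(y)+v_1q_N^2\quad\text{in }\Theta_1/2.
\end{equation}

The counit $W\to L$ induces a ring map $\Theta/2\to A'/(2,x)=A/2$ that sends $s'$ to $s$. Let $d\in A/2$ be the image of $\delta(x)$, which does not depend on $N$. Multiplying \eqref{eq:delta} by $(1-s)^2$, we obtain
\[ (1-s)^2d\equiv v_1(1-s^{2N})^2\equiv v_1 \mod s^{4N}. \]
The ring $A/2=\F_2[v_1,\dots,v_{n-1},v_n^{\pm1}]$ is $v_1$-adically separated because $n\geq 2$. Letting $N$ grow, we conclude that $(1-s)^2d=v_1$. Setting all $v_i$ equal to $1$ gives $0=1$, a contradiction.
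\end{proof}

\subsection{Motivic Landweber spectra}
We recall the relevant results of \cite{NSO}. For a graded Landweber exact algebra $A$, there is a cellular motivic spectrum $E$ over $\Spec\Z$ whose pullback to $S$ represents $A\otimes_LMGL_{**}(-)$. It has a multiplication that induces the product of this homology theory. By \cite[Theorem 9.7 and Remark 9.8]{NSO}, this multiplication makes $E$ a ring spectrum provided that $A\otimes_LW\otimes_LA$ is projective over $A$. Moreover, $MGL_{**}MGL\cong MGL_{**}\otimes_LW$.

\begin{proof}[Proof of Theorem \ref{thm:motivic}]
The first part follows from Theorem \ref{thm:proj} and the result just recalled.

For the second part, let $E$ be the spectrum associated with $A'$. Call a finite cellular spectrum $Y$ free if the $MGL$-module $MGL\wedge Y$ is a finite sum of modules $\Sigma^{2k,k}MGL$. The Thom spectra over finite Grassmannians exhibit $MGL$ as a sequential colimit of free spectra. Furthermore, the groups of maps between finite motivic spectra over $\Spec\Z$ are countable \cite{NS}. The proof of Lemma \ref{lem:admissible} therefore shows that $E$ is a sequential colimit of free spectra over $\Spec\Z$, and hence over $S$.

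A real point of $S$ defines a realization functor to $C_2$-spectra. It is symmetric monoidal, preserves colimits, and sends $S^{2,1}$ to $S^\rho$ and the oriented ring spectrum $MGL$ to $\MR$ \cite{HO, HK2}. Thus the realization $X$ of $E$ is admissible. Moreover, the realization map
\[ L\otimes_{MGL_{2*,*}}MGL_{2*,*}(E)\to MU_{2*}X \]
is an isomorphism, since this holds for every free spectrum in place of $E$. Its source is $W\otimes_LA'$. A homotopy commutative multiplication on $E$ that induces the product of the homology theory would thus realize to a multiplication on $X$ contradicting Proposition \ref{prop:obstruction}.
\end{proof}

\begin{thebibliography}{KLW18}
\bibitem[AC77]{AC} J.~F. Adams and F.~W. Clarke, \emph{Stable operations on complex $K$-theory}, Illinois J. Math. 21 (1977), 826--829.

\bibitem[Bak00]{Baker} A.~Baker, \emph{$I_n$-local Johnson--Wilson spectra and their Hopf algebroids}, Doc. Math. 5 (2000), 351--364.

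\bibitem[BM06]{BM} H.-J. Baues and F.~Muro, \emph{Toda brackets and cup-one squares for ring spectra}, arXiv:math/0612450.

\bibitem[GM17]{GM} J.~P.~C. Greenlees and L.~Meier, \emph{Gorenstein duality for real spectra}, Algebr. Geom. Topol. 17 (2017), 3547--3619.

\bibitem[Gro79]{Gross} B.~H. Gross, \emph{Ramification in $p$-adic Lie extensions}, Ast\'erisque 65 (1979), 81--102.

\bibitem[HaS20]{HS} J.~Hahn and X.~D. Shi, \emph{Real orientations of Lubin--Tate spectra}, Invent. Math. 221 (2020), 731--776.

\bibitem[HO16]{HO} J.~Heller and K.~Ormsby, \emph{Galois equivariance and stable motivic homotopy theory}, Trans. Amer. Math. Soc. 368 (2016), 8047--8077.

\bibitem[HM17]{HM} M.~A. Hill and L.~Meier, \emph{The $C_2$-spectrum $Tmf_1(3)$ and its invertible modules}, Algebr. Geom. Topol. 17 (2017), 1953--2011.

\bibitem[HoS99]{HoSt} M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999), no.~666.

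\bibitem[HoS05]{HoSt2} M.~Hovey and N.~P. Strickland, \emph{Comodules and Landweber exact homology theories}, Adv. Math. 192 (2005), 427--456.

\bibitem[HK01a]{HK} P.~Hu and I.~Kriz, \emph{Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence}, Topology 40 (2001), 317--399.

\bibitem[HK01b]{HK2} P.~Hu and I.~Kriz, \emph{Some remarks on Real and algebraic cobordism}, $K$-Theory 22 (2001), 335--366.

\bibitem[KLW18]{KLW} N.~Kitchloo, V.~Lorman and W.~S. Wilson, \emph{Multiplicative structure on Real Johnson--Wilson theory}, in: New directions in homotopy theory, Contemp. Math. 707 (2018), 31--44; arXiv:1701.00255.

\bibitem[KW08]{KW} N.~Kitchloo and W.~S. Wilson, \emph{The second real Johnson--Wilson theory and nonimmersions of $RP^n$}, Homology Homotopy Appl. 10 (2008), 223--268.

\bibitem[Mei18]{Meier} L.~Meier, \emph{Topological modular forms with level structure: Decompositions and duality}, arXiv preprint (2018).

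\bibitem[NS11]{NS} N.~Naumann and M.~Spitzweck, \emph{Brown representability in $\mathbb{A}^1$-homotopy theory}, J. $K$-Theory 7 (2011), 527--539.

\bibitem[NS\O09]{NSO} N.~Naumann, M.~Spitzweck and P.~A. \O stv\ae r, \emph{Motivic Landweber exactness}, Doc. Math. 14 (2009), 551--593; arXiv:0806.0274.

\bibitem[QZ26]{QZ} R.~Quinn and Q.~Zhu, \emph{Structured quotients in Real homotopy theory}, arXiv:2606.25898.

\bibitem[Rav86]{Ravenel} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[RG71]{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Str99]{Strickland} N.~P. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. 351 (1999), 2569--2606.
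\end{thebibliography}
\end{document}
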